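\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}

\title[Cuspidal equidistribution of quartic shapes]{A short proof of
cuspidal equidistribution for the shape of quartic fields}
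\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hough's bound $O(X^{23/24+\epsilon})$ for the
cuspidal Weyl sums attached to the shapes of $S_4$ quartic fields and their
cubic resolvents. The Weyl sum is unfolded into a lattice sum of one Schwartz
function of integral zero, and the tail of the sieve is bounded by an
elementary count of subrings.
\end{abstract}

\maketitle

\section{Introduction}
Let $R$ be a commutative ring which is free of rank $n$ over $\zed$ and has
non-zero discriminant. Then $R$ is a lattice in
$R\otimes\bR\cong\bR^{r_1}\times\bC^{r_2}$, and the Euclidean inner product
on this algebra does not depend on the choice of isomorphism. The
\emph{shape} $\Lambda_n(R)$ is the similarity class of the projection of $R$
orthogonal to $1$. It is a point of
\[
\sS_{n-1}=\GL_{n-1}(\zed)\backslash\GL_{n-1}(\bR)/\GO_{n-1}(\bR).
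\]
Some authors give the complex coordinates weight $2$ in the inner product.
Everything below holds with either convention.

A quartic field $K$ has two shapes: that of its ring of integers $Q$, and
that of the unique cubic resolvent ring $C$ of $Q$ \cite{B04}. Bhargava and
Harron \cite{BH16} prove that the first is equidistributed as $K$ runs over
$S_4$ fields, that is, quartic fields whose normal closure has group $S_4$.
Hough \cite{H17} proves the following estimate for the pair, of which this
note gives a simpler proof.

\begin{theorem}\label{main_theorem}
Let $\phi_3$ and $\phi_2$ be Maass cusp forms on $\sS_3$ and $\sS_2$, let
$\psi\in C_c^\infty(\bR^+)$ and let $i\in\{0,1,2\}$. For $X\geq 1$ and
$\epsilon>0$,
\begin{equation}\label{weyl_sum}
\sum_K\psi\left(\frac{|\Disc(K)|}{X}\right)
\phi_3(\Lambda_4(Q))\,\phi_2(\Lambda_3(C))
\ll_{\phi_3,\phi_2,\psi,\epsilon}X^{\frac{23}{24}+\epsilon},
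\end{equation}
where $K$ runs over the isomorphism classes of $S_4$ quartic fields with
$r_2=i$.
\end{theorem}

In \cite{H17} the forms are taken to be Hecke eigenforms, which we do not
need. The trivial bound for the sum is $O(X)$, since by
\cite[Theorem 1]{B05}
\begin{equation}\label{field_count}
\#\{S_4\text{ quartic fields }K:|\Disc(K)|\leq X\}\ll X.
\end{equation}

\subsection{History and discussion of method}
Following the work of Shintani \cite{S72} and Taniguchi and Thorne
\cite{TT13} on binary cubic forms, Hough twists by a cusp form the zeta
functions of pairs of ternary quadratic forms. He continues them by a split
functional equation, and sieves for maximal orders using Mellin inversion
and a contour shift. We know of no other proof of
Theorem~\ref{main_theorem}. For the untwisted count the exponent
$\frac{23}{24}$ is due to Belabas, Bhargava and Pomerance \cite{BBP10}.
Shankar and Tsimerman \cite{ST25} reach $\frac{13}{16}$ for the smoothed
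untwisted count, with secondary terms, by a much longer argument.

We keep the outline of \cite{H17}: a convolution kernel, Poisson summation
modulo $q^2$, and a sieve cut off near $q=X^{1/24}$. There are three
simplifications.

First, no zeta function is formed. The summand in \eqref{weyl_sum} is the
Poincar\'e series of a single Schwartz function on $\bR^{12}$ of integral
zero (Lemma~\ref{poincare_lemma}), and once this is known the cusps play no
further part. Whittaker functions and multiplicity one are not used.

Second, the tail of the sieve is bounded in \cite{H17} using Nakagawa's
enumeration of quartic orders \cite{N96}, on which \cite{B05} and \cite{ST25}
also rely, together with Yukie's analysis of the untwisted zeta function
\cite{Y93}. We deduce the tail bound directly from \eqref{field_count}
(Proposition~\ref{tail_prop}). It suffices to count the maximal proper
subrings of a ring of integers, and below these to count all sublattices,
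whether or not they are rings.

Third, reducible pairs and $A_4$ fields, which are estimated separately in
\cite{H17}, are discarded together by Cohen's form of Hilbert's
irreducibility theorem. This general consequence of the large sieve is not
used in \cite{H17}. Apart from it, \eqref{field_count} and textbook facts, we
quote only Bhargava's parametrization and Selberg's principle on invariant
kernels.

Several devices are borrowed. The Schwartz function is a smooth version of
Bhargava's average over a fundamental domain \cite{B05}, weighted by the cusp
form as in Hough's orbital integral. The equivariant shape map comes from
\cite{BH16}. Sieve methods are used to discard non-generic points in
\cite{BH16} and \cite{ST14}. The description of a subring of prime index by
its conductor is known, see for instance \cite{Br09}.

\section{The space of pairs of ternary quadratic forms}
Let $V_\zed\cong\zed^{12}$ be the lattice of pairs $(A,B)$ of integral
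ternary quadratic forms, and let $V_\bR=V_\zed\otimes\bR$. Put
\[
G=\SL_3(\bR)\times\{g_2\in\GL_2(\bR):\det g_2=\pm1\},\qquad
\Gamma=\SL_3(\zed)\times\GL_2(\zed).
\]
An element $g=(g_3,g_2)$ acts by applying $g_2$ to the column with entries
$g_3Ag_3^t$ and $g_3Bg_3^t$. This action preserves Lebesgue measure and the
discriminant $D(A,B)=\Disc(4\det(As-Bt))$, which is homogeneous of degree
$12$. We let $\bR^+$ act by dilation. Bhargava's parametrization is used in
the following form.

\begin{theorem}[{\cite[Theorem 1 and Corollary 4]{B04},
\cite[Section 2]{BH16}}]\label{parametrization}
Let $R=\zed$ or $\bR$. To each $x\in V_R$ are attached commutative
$R$-algebras $Q_x$ and $C_x$ of discriminant $D(x)$, with bases
$1,\alpha_1,\alpha_2,\alpha_3$ and $1,\beta_1,\beta_2$, whose structure
constants are fixed integer polynomials in $x$. On the set $D\neq0$ they
have the following properties.
\begin{enumerate}[\upshape(a)]
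\item The map $x\mapsto(Q_x,C_x)$ identifies $\Gamma$-orbits in $V_\zed$ with
isomorphism classes of quartic rings equipped with a cubic resolvent.
\item A quartic ring $Q$ has $\sigma(n)=\sum_{d|n}d$ cubic resolvents, where
the \emph{content} $n$ is the largest integer such that $Q=\zed+nQ'$ for a
quartic ring $Q'$.
\item Acting on $x$ by $\Gamma$ (for $R=\zed$) or by $\bR^+\times G$ (for
$R=\bR$) leaves the algebras unchanged, and replaces the bases $\alpha$ of
$Q_x/R$ and $\beta$ of $C_x/R$ by scalar multiples of $g_3\alpha$ and
$g_2\beta$.
\item The set $V^{(i)}=\{v\in V_\bR:Q_v\cong\bR^{4-2i}\times\bC^i\}$ is an
open orbit of $\bR^+\times G$.
\end{enumerate}
\end{theorem}

\subsection{The shape map}
Let $\bH$ be the space of pairs of positive definite symmetric matrices of
sizes $3$ and $2$ and determinant $1$. The group $G$ acts transitively by
$z\mapsto gzg^t$, the pair $o$ of identity matrices has compact stabilizer,
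and $\Gamma\backslash\bH=\sS_3\times\sS_2$.

For $v\in V^{(i)}$, project the bases $\alpha$ and $\beta$ orthogonally to
$1$, and let $\Lambda(v)\in\bH$ be the pair of their Gram matrices, scaled to
have determinant $1$. If $v$ is integral then $\Lambda(v)$ represents
$(\Lambda_4(Q_v),\Lambda_3(C_v))$. By (c),
\begin{equation}\label{equivariance}
\Lambda(\lambda gv)=g\Lambda(v),\qquad \lambda\in\bR^+,\ g\in G.
\end{equation}
Thus $(|D|,\Lambda):V^{(i)}\to\bR^+\times\bH$ is an equivariant map between
homogeneous spaces of $\bR^+\times G$, the second of which has compact
stabilizers. Such a map is smooth and proper.

\subsection{Maximality and genericity}
Call $x\in V_\zed$ \emph{generic} if $Q_x$ is an order in an $S_4$ quartic
field. Write $L$ for the set of generic points, and $m(x)$ for the index of
$Q_x$ in the maximal order. The group $\Gamma$ acts freely on $L$. Indeed, an
$S_4$ field has no non-trivial automorphism, so by (c) an element fixing
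$(A,B)\in L$ has $g_3$ scalar, whence $g_3=1$. Then $g_2=1$, because $A$ and
$B$ are linearly independent.

For square-free $q$ and any $x\in V_\zed$, put $\Phi_q(x)=1$ if every prime
$p|q$ lies in a maximal ideal $\fm$ of $Q_x$ with
$\dim_{Q_x/\fm}\fm/\fm^2>1$, and put $\Phi_q(x)=0$ otherwise.

\begin{lemma}\label{local_lemma}
The function $\Phi_q$ is periodic modulo $q^2$ and vanishes unless $q|D(x)$.
For $x\in L$, we have $\Phi_q(x)=1$ if and only if $q|m(x)$.
\end{lemma}

\begin{proof}
We may assume that $q=p$ is prime. Since $p^2\in\fm^2$, the condition depends
only on $Q_x/p^2Q_x$, hence only on $x$ modulo $p^2$. If $p\nmid D(x)$ then
$Q_x/pQ_x$ is a product of fields, so $p$ spans $\fm/\fm^2$. The last claim
holds because a one-dimensional Noetherian local domain is integrally closed
exactly when $\dim\fm/\fm^2=1$ \cite[Proposition 9.2]{AM69}.
\end{proof}

\begin{lemma}\label{generic_lemma}
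For $H\geq1$, the number of $x\in V_\zed\setminus L$ with $|x|\leq H$ is
$O_\epsilon(H^{\frac{23}{2}+\epsilon})$.
\end{lemma}

\begin{proof}
Let $P(x;t)\in\zed[x_1,\dots,x_s,t]$ be irreducible and monic in $t$. Cohen's
theorem (\cite[Theorem 2.1]{C81}, see also \cite[Corollary 1]{CD17}) states
that, for all but $O_{P,\epsilon}(H^{s-\frac12+\epsilon})$ integer points
$|x|\leq H$, the specialized polynomial has the same Galois group over $\bQ$
as $P$ has over $\bQ(x_1,\dots,x_s)$.

Take for $P$ the characteristic polynomial of $\alpha_1\in Q_x$, so that
$s=12$. Since an $S_4$ field is generated by any of its irrational elements,
$x$ is generic exactly when $P(x;t)$ has group $S_4$. Generic points exist,
and the group of a separable specialization embeds in that of $P$. Hence $P$
is irreducible with group $S_4$, and the theorem applies.
\end{proof}

\section{Automorphic forms}
Regard $\phi=\phi_3\otimes\phi_2$, which we may assume non-zero, as a
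function on $\Gamma\backslash\bH$, and write $\phi(g)=\phi(go)$. It is a
smooth, square integrable joint eigenfunction of the invariant differential
operators, and $\int_{\Gamma\backslash G}\phi=0$. Cuspidality means that
$u\mapsto\phi(ug)$ has mean zero on $(\Gamma\cap U)\backslash U$ whenever $U$
is the unipotent radical of a standard maximal parabolic subgroup of either
factor. See \cite{G06}.

Let $k\in C_c^\infty(\bH)$ be invariant under the stabilizer of $o$.
Selberg's principle \cite{S56} states that, for any joint eigenfunction
$\phi$, the function $z\mapsto\int_G\phi(g)k(g^{-1}z)\,dg$ is a constant
multiple of $\phi$. If $k$ is a non-negative bump concentrated near $o$, then
evaluating at a point where $\phi\neq0$ shows that the constant is not zero.
We rescale $k$ so that
\begin{equation}\label{kernel}
\phi(z)=\int_G\phi(g)k(g^{-1}z)\,dg.
\end{equation}

Fix a fundamental domain $\sF$ for $\Gamma\backslash G$ inside the standard
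Siegel set. It has finite volume. Each $g\in\sF$ can be written $g=ac$, where
$c$ lies in a fixed compact set and $a$ is a pair of positive diagonal
matrices whose three ratios $a_j/a_{j+1}$ of consecutive entries are at least
$\sqrt3/2$. Let $\|g\|$ be the largest absolute value of an entry of $g$. The
next lemma and its proof are classical \cite[Chapter I]{HC68}, and are
included for completeness.

\begin{lemma}\label{decay_lemma}
For every $N$ we have $\phi(g)\ll_N\|g\|^{-N}$ on $\sF$. In particular,
$\phi$ is bounded.
\end{lemma}

\begin{proof}
Differentiating \eqref{kernel} bounds each left-invariant derivative of
$\phi$ at $g$ by a multiple of the $L^2$ norm of $\phi$ on $g\Omega$, for a
fixed compact set $\Omega$. The fibers of $g\Omega\to\Gamma\backslash G$ have
at most $\#(\Gamma\cap g\Omega\Omega^{-1}g^{-1})\ll\|g\|^{O(1)}$ points. So
every such derivative is $O(\|g\|^\kappa)$, with $\kappa$ independent of the
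derivative.

Given $g=ac\in\sF$, let $y$ be the largest of the three ratios, so that
$\|g\|\ll y^{O(1)}$, and let $U\cong\bR$ or $\bR^2$ be the corresponding
unipotent radical. Each elementary matrix $E$ in its Lie algebra satisfies
$g^{-1}Eg=O(1/y)$. Since $ue^{tE}g=uge^{tg^{-1}Eg}$, the partial derivatives
of order $n$ of the periodic function $u\mapsto\phi(ug)$ are
$O_n(y^{-n}\|g\|^\kappa)$. This function has mean zero, so for $n\geq3$ its
Fourier series gives $\phi(g)\ll_n y^{-n}\|g\|^\kappa$. Take $n$ large.
\end{proof}

\section{Poincar\'e series representation}
Put $W(v)=\psi(|D(v)|)\phi(\Lambda(v))$ for $v\in V^{(i)}$, and $W(v)=0$
elsewhere in $V_\bR$.

\begin{lemma}\label{poincare_lemma}
There is a Schwartz function $F$ on $V_\bR$, vanishing unless $|D(v)|$ lies
in the support of $\psi$, such that
\[
\int_{V_\bR}F(v)\,dv=0\qquad\text{and}\qquad
W(v)=\sum_{\gamma\in\Gamma}F(\gamma v).
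\]
\end{lemma}

\begin{proof}
Let $f(v)=\psi(|D(v)|)k(\Lambda(v))$ on $V^{(i)}$, and $f=0$ elsewhere. Since
$(|D|,\Lambda)$ is smooth and proper, $f\in C_c^\infty(V_\bR)$. Define
\[
F(v)=\int_{\sF}\phi(g)f(g^{-1}v)\,dg.
\]
Each Schwartz seminorm of $v\mapsto f(g^{-1}v)$ grows at most polynomially in
$\|g\|$, so $F$ is Schwartz by Lemma~\ref{decay_lemma}. As $G$ preserves $D$
and $dv$, the function $F$ vanishes where claimed, and
$\int F=\int_{\sF}\phi\cdot\int f=0$. Finally, the sets $\gamma^{-1}\sF$ tile
$G$, so \eqref{equivariance} and \eqref{kernel} give
\[
\sum_{\gamma\in\Gamma}F(\gamma v)=\int_G\phi(g)f(g^{-1}v)\,dg=W(v).
\]
The sum converges absolutely, since the integrand has compact support in $g$.
\end{proof}

\section{Proof of Theorem}
We first bound the tail of the sieve. Write $\rad(m)$ for the product of the
primes dividing $m$, and $\omega(m)$ for their number.

\begin{proposition}\label{tail_prop}
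For $X,Y\geq1$, the number of $x\in\Gamma\backslash L$ with $|D(x)|\leq X$
and $\rad(m(x))>Y$ is $O_\epsilon(X^{1+\epsilon}/Y)$.
\end{proposition}

\begin{proof}
Let $\cO$ be the ring of integers of a quartic field, and let $b(m)$ be the
number of orders of index $m$ in $\cO$, each counted once for every cubic
resolvent. Orders and their contents are determined locally, so $b$ is
multiplicative by Theorem~\ref{parametrization}(b). We claim that, for an
absolute constant $c$,
\begin{equation}\label{order_count}
b(p^e)\leq c\,p^{2e-2},\qquad e\geq1.
\end{equation}
By Hermite normal form, $\zed^3$ has $\sum_{r+s\leq n}p^{2n-2r-s}<3p^{2n}$
subgroups of index $p^n$. Hence any quartic order $M$ has fewer than
$3p^{2n}$ suborders of index $p^n$, as $M/\zed\cong\zed^3$.

An order of index $p^e$ in $\cO$ lies in a maximal proper subring $M$, of
index $p^j$, say. The ring $M+p\cO$ is still proper, because $\cO/M$ is a
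non-trivial $p$-group. So $M$ contains $p\cO$, and corresponds to a subspace
of codimension $j$ in $\cO/(\zed+p\cO)\cong\mathbb{F}_p^3$. For $j=2,3$ this
leaves $O(p^{2j-2})$ choices of $M$.

The same bound holds for $j=1$. Write $\cO=M+\zed\theta$. The map
$M\to\cO/M$, $a\mapsto a\theta$, sends $1$ to a generator, and its kernel is
the $\cO$-ideal $I=\{a:a\cO\subset M\}$. Thus $M=\zed+I$, where $I$ is one of
the at most $10$ ideals of norm $p^2$.

The number of orders of index $p^e$ is therefore
$\ll\sum_{j\leq3}p^{2j-2}p^{2(e-j)}\ll p^{2e-2}$. Those with more than one
resolvent have content $p^r$ with $r\geq1$, and so equal $\zed+p^rQ'$ with
$Q'$ of index $p^{e-3r}$. They contribute at most
$\sum_{r\geq1}3\sigma(p^r)p^{2(e-3r)}\ll p^{2e-5}$ to $b(p^e)$. This proves
\eqref{order_count}.

An orbit with $m(x)=m$ and $|D(x)|\leq X$ belongs to a field with
$|\Disc|\leq X/m^2$. By \eqref{field_count} and \eqref{order_count}, the
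number of orbits to be counted is
\[
\ll\sum_{\substack{m\leq\sqrt X\\ \rad(m)>Y}}
\frac{X}{m^2}\cdot\frac{c^{\omega(m)}m^2}{\rad(m)^2}
\leq\frac{X^{1+\epsilon}}{Y}\sum_{m\geq1}
\frac{c^{\omega(m)}}{m^\epsilon\rad(m)}
=\frac{X^{1+\epsilon}}{Y}\prod_p\left(1+\frac{c}{p(p^\epsilon-1)}\right),
\]
and the product converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_theorem}]
Let $0<\epsilon<\frac1{24}$, $T=X^{\frac1{12}}$ and
$Y=X^{\frac1{24}-\epsilon}$. By Theorem~\ref{parametrization}, the sum in
\eqref{weyl_sum} is
\[
S=\sum_{x\in\Gamma\backslash L,\ m(x)=1}W(x/T).
\]
Define the sieve weight $w(x)=\sum_{q\leq Y}\mu(q)\Phi_q(x)$ on $V_\zed$.
Wherever $W(x/T)$ or $F(x/T)$ is non-zero we have $0<|D(x)|\ll X$, and hence
$w(x)\ll X^\epsilon$ by Lemma~\ref{local_lemma} and the divisor bound. On $L$
the weight is $\Gamma$-invariant, and it equals the indicator of $m(x)=1$
unless $\rad(m(x))>Y$. Since $W$ is bounded, Proposition~\ref{tail_prop}
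gives
\[
S=\sum_{x\in\Gamma\backslash L}w(x)W(x/T)
+O\left(X^{\frac{23}{24}+3\epsilon}\right).
\]

As $\Gamma$ acts freely on $L$, Lemma~\ref{poincare_lemma} unfolds the last
sum to $\sum_{x\in L}w(x)F(x/T)$. By Lemma~\ref{generic_lemma} with $H=2^jT$
and the bound $F(v)\ll(1+|v|)^{-12}$, extending the summation from $L$ to
$V_\zed$ costs
\[
\ll X^\epsilon\sum_{j\geq0}2^{-12j}(2^jT)^{\frac{23}2+\epsilon}
\ll X^{\frac{23}{24}+2\epsilon}.
\]
Therefore
\begin{equation}\label{complete_sum}
S=\sum_{q\leq Y}\mu(q)\sum_{x\in V_\zed}\Phi_q(x)F(x/T)
+O\left(X^{\frac{23}{24}+3\epsilon}\right).
\end{equation}
Apply Poisson summation to each of the $q^{24}$ residue classes modulo $q^2$,
on which $\Phi_q$ is constant. Since $\hat F(0)=0$ and
$q^2/T\leq X^{-2\epsilon}$, for any $N>12$ we get
\[
\Bigl|\sum_{x\in V_\zed}\Phi_q(x)F(x/T)\Bigr|
\leq T^{12}\sum_{0\neq\xi\in\zed^{12}}\bigl|\hat F(T\xi/q^2)\bigr|
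\ll_N X^{1-2\epsilon N}.
\]
With $N=1/\epsilon$, the double sum in \eqref{complete_sum} is $O(1)$. Hence
$S\ll X^{\frac{23}{24}+3\epsilon}$, which proves the theorem because
$\epsilon$ is arbitrarily small.
\end{proof}

\begin{thebibliography}{BBP10}

\bibitem[AM69]{AM69} M. F. Atiyah and I. G. Macdonald, \emph{Introduction to
Commutative Algebra}, Addison-Wesley, 1969.

\bibitem[BBP10]{BBP10} K. Belabas, M. Bhargava and C. Pomerance, Error
estimates for the Davenport--Heilbronn theorems, \emph{Duke Math. J.} 153
(2010), 173--210.

\bibitem[B04]{B04} M. Bhargava, Higher composition laws III: The
parametrization of quartic rings, \emph{Ann. of Math.} 159 (2004),
1329--1360.

\bibitem[B05]{B05} M. Bhargava, The density of discriminants of quartic rings
and fields, \emph{Ann. of Math.} 162 (2005), 1031--1063.

\bibitem[BH16]{BH16} M. Bhargava and P. Harron, The equidistribution of
lattice shapes of rings of integers in cubic, quartic, and quintic number
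fields, \emph{Compos. Math.} 152 (2016), 1111--1120.

\bibitem[Br09]{Br09} J. F. Brakenhoff, \emph{Counting problems for number
rings}, Ph.D. thesis, Universiteit Leiden, 2009.

\bibitem[CD17]{CD17} A. Castillo and R. Dietmann, On Hilbert's irreducibility
theorem, \emph{Acta Arith.} 180 (2017), 1--14.

\bibitem[C81]{C81} S. D. Cohen, The distribution of Galois groups and
Hilbert's irreducibility theorem, \emph{Proc. London Math. Soc.} (3) 43
(1981), 227--250.

\bibitem[G06]{G06} D. Goldfeld, \emph{Automorphic Forms and $L$-Functions for
the Group $\GL(n,\bR)$}, Cambridge University Press, 2006.

\bibitem[HC68]{HC68} Harish-Chandra, \emph{Automorphic Forms on Semisimple
Lie Groups}, Lecture Notes in Math. 62, Springer, 1968.

\bibitem[H17]{H17} R. Hough, The shape of quartic fields, arXiv:1706.09987.

\bibitem[N96]{N96} J. Nakagawa, Orders of a quartic field, \emph{Mem. Amer.
Math. Soc.} 122 (1996), no. 583.

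\bibitem[S56]{S56} A. Selberg, Harmonic analysis and discontinuous groups in
weakly symmetric Riemannian spaces with applications to Dirichlet series,
\emph{J. Indian Math. Soc.} 20 (1956), 47--87.

\bibitem[ST14]{ST14} A. Shankar and J. Tsimerman, Counting $S_5$-fields with
a power saving error term, \emph{Forum Math. Sigma} 2 (2014), e13.

\bibitem[ST25]{ST25} A. Shankar and J. Tsimerman, Secondary terms in the
counting functions of quartic fields I, arXiv:2503.02381.

\bibitem[S72]{S72} T. Shintani, On Dirichlet series whose coefficients are
class numbers of integral binary cubic forms, \emph{J. Math. Soc. Japan} 24
(1972), 132--188.

\bibitem[TT13]{TT13} T. Taniguchi and F. Thorne, Orbital $L$-functions for
the space of binary cubic forms, \emph{Canad. J. Math.} 65 (2013),
1320--1383.

\bibitem[Y93]{Y93} A. Yukie, \emph{Shintani Zeta Functions}, London Math.
Soc. Lecture Note Ser. 183, Cambridge University Press, 1993.

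\end{thebibliography}

\end{document}
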